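\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\one}{\mathbf{1}}

\title{The I/O complexity of nested bilinear algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bilinear algorithm prescribes its multiplications, but not how their operands are formed or how their results are combined. We determine, up to a subpolynomial factor, the least communication over all such choices for every algorithm obtained by nesting base algorithms from a finite family. This class includes Strassen-like algorithms with any square or rectangular base case, their uniform hybrids with the standard algorithm, and nested convolution algorithms.

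To each base algorithm we attach a function $\kappa(\theta)$ of three exponents, defined by an inequality of Brascamp--Lieb type on its three matroids. Suppose that there are $N$ levels, that the cache holds $M$ words, and that each multiplication is performed once. Then the optimal number of I/O operations lies between $\Lambda/8$ and $2^{O(\sqrt N\log N)}\Lambda$, where
\[
\Lambda=\max_{\theta\ge0,\ 1\le\theta_1+\theta_2+\theta_3\le2}\ M^{1-\theta_1-\theta_2-\theta_3}\prod_{t=1}^N\kappa_t(\theta).
\]
The lower bound allows arbitrary linear circuits and arbitrary recomputation of linear combinations. The same functions determine the communication on $P$ processors.

As a consequence, the bound $\Omega((n/\sqrt M)^{\omega_0}M)$ for a Strassen-like algorithm either holds for all these implementations or can be beaten by a polynomial factor. An inequality on the base case decides which, and both cases occur. We also show that the condition on multiplications is necessary, by giving a subcubic matrix multiplication CDAG on which recomputation saves a polynomial factor.
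\end{abstract}

\section{Introduction}
Moving a word between memory levels or between processors usually costs more than operating on it. For fast matrix multiplication, the known tight bounds on data movement concern a fixed computational directed acyclic graph (CDAG). They limit what can be gained by rescheduling that graph.

A fast algorithm, however, is specified by its multiplications, and the CDAG is only one way to organize the additions around them. One may share subexpressions across recursive calls, change bases, or interleave the levels of the recursion. We study the following question: \emph{given the multiplications, how little communication suffices?} We answer it, up to a subpolynomial factor, for all nested bilinear algorithms.

\paragraph{Previous and Related Work:}
Hong and Kung~\cite{HK} introduced I/O complexity and proved the bound $\Omega(n^3/\sqrt M)$ for standard matrix multiplication. Irony, Toledo and Tiskin~\cite{ITT} derived it from the Loomis--Whitney inequality. Christ et al.~\cite{CDKSY} extended this approach to loop nests with affine subscripts by means of Brascamp--Lieb inequalities, and Demmel and Rusciano~\cite{DR} constructed matching tilings. Dinh et al.~\cite{Dinh} recently applied entropy arguments to sparse products.

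Ballard et al.~\cite{BDHS} proved the bound $\Omega((n/\sqrt M)^{\omega_0}M)$ for the recursive CDAGs of Strassen's algorithm~\cite{Str} and of a class of similar algorithms with exponent $\omega_0$. Scott, Holtz and Schwartz~\cite{SHS} enlarged that class, and memory-independent parallel bounds appear in~\cite{BDHLS}. Recomputation was handled by Bilardi and De Stefani~\cite{BD} for Strassen's algorithm and by Nissim and Schwartz~\cite{NS} for $2\times2$ base cases. Our starting point is the work of De Stefani~\cite{DS}, who obtained tight bounds, also with recomputation, for hybrids of $2\times2$ fast schemes and the standard algorithm. All these results on fast algorithms require the additions to follow the recursion.

The model closest to ours is due to Solomonik, Demmel and Hoefler~\cite{SDH}. They treat all CDAGs of a bilinear algorithm at once, without recomputation, through the ranks of sets of columns of its three coefficient matrices. Ju, Zhang and Solomonik~\cite{JZS} bounded these ranks for Kronecker products and deduced lower bounds for nested algorithms. Their estimates take one matrix at a time, which is not enough for tightness even in the case of the standard algorithm. To our knowledge, no general matching upper bound was available in this model.

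\paragraph{Our results:}
Theorem~\ref{thm:main} gives matching lower and upper bounds, sequential and parallel, for every nested algorithm and every cache size. Each base algorithm enters only through its \emph{volume} $\kappa(\theta)$ (Definition~\ref{def:vol}), the value of a finite-dimensional optimization problem. The gap is $2^{O(\sqrt N\log N)}$ for $N$ levels, which is $n^{o(1)}$ for $n\times n$ matrices. The lower bound extends to non-uniform hybrids. For matrix multiplication we derive three consequences.
\begin{itemize}
\item We characterize the base cases for which $\Omega((n/\sqrt M)^{\omega_0}M)$ survives every reorganization of the additions. For all other base cases we give polynomially better implementations (Theorem~\ref{thm:dich}).
\item The hybrid bound $\Omega((n/n_0)^{\log_27}n_0^3/\sqrt M)$ of~\cite{DS}, for Strassen's scheme with a cutoff $n_0\ge\sqrt M$, holds for arbitrary additions when no multiplication is repeated (Corollary~\ref{cor:hyb}).
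\item The conclusion of~\cite{DS} asks for which CDAGs recomputation is effective. We give general bounds in both directions (Theorem~\ref{thm:rec}). We also construct a subcubic matrix multiplication CDAG that needs $\Omega(n^{2.52})$ I/O operations without recomputation and only $O(n^{2.5})$ with it (Theorem~\ref{thm:sep}).
\end{itemize}

The lower bound combines the rank argument of~\cite{SDH} with a weighted inequality that involves all three matrices and is preserved by nesting. The upper bound turns the dual of this inequality into a program. It borrows the covering of type classes from rate--distortion theory~\cite{Ber} and the evaluation of Kronecker products from Yates~\cite{Yates}. The duality is in the spirit of the entropy of convex corners~\cite{CKLMS} and of the entropic form of Brascamp--Lieb inequalities~\cite{CC}.

\paragraph{Paper organization:}
Sections~\ref{sec:pre} and~\ref{sec:hyb} define the model and the algorithms. Section~\ref{sec:vol} introduces the volume. Sections~\ref{sec:low} and~\ref{sec:up} prove the lower and upper bounds, and Section~\ref{sec:mm} applies them to matrix multiplication. Technical proofs are in the appendices.

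\section{Preliminaries}\label{sec:pre}
Fix a field $\F$. Logarithms are to base $2$, $H$ is Shannon entropy, and $[r]=\{1,\dots,r\}$.

A \emph{bilinear algorithm} with $r$ multiplications consists of nonzero vectors $u_j(i)\in\F^{d_j}$, for $i\in[r]$ and $j\in\{1,2,3\}$. On inputs $a\in\F^{d_1}$ and $b\in\F^{d_2}$ it computes
\begin{equation}\label{eq:alg}
c=\sum_{i\in[r]}m_i\,u_3(i),\qquad m_i=\langle u_1(i),a\rangle\,\langle u_2(i),b\rangle .
\end{equation}
We make two standing assumptions. For each \emph{side} $j$, the vectors $u_j(i)$ span $\F^{d_j}$. The algorithm is also \emph{irredundant}, meaning that the bilinear forms $m_i$ are linearly independent; otherwise one of them could be eliminated. For $S\subseteq[r]$, let $\rk_j(S)$ be the rank of $\{u_j(i):i\in S\}$. We call $S$ \emph{$j$-independent} if $\rk_j(S)=|S|$.

An \emph{implementation} is a straight-line program that computes $c$, with the entries of $a$ and $b$ regarded as indeterminates. A \emph{linear step} forms $\alpha x+\beta y$ from earlier values $x,y$ and constants $\alpha,\beta\in\F$. A \emph{multiplication step} forms some $m_i$ from two earlier values equal to its operands. The implementation is \emph{non-repeating} if there is at most one multiplication step for each $i$. Linear steps are never restricted and may recompute any value. By irredundancy, every implementation performs each multiplication at least once.

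\paragraph{I/O model and machine models:}
There are $P$ processors, each with a private cache of $M\ge3$ words, and one unbounded slow memory. A word holds one value. The operands and the result of a step reside in the cache of the processor that executes it. An I/O operation copies one word between a cache and the slow memory. The caches start empty, the inputs start in slow memory, and the outputs must end there. The cost is the largest number of I/O operations made by a processor.

We write $IO_\A(M,P)$ for the minimum cost over all non-repeating implementations of $\A$ and all their schedules. We write $IO^*_\A(M,P)$ for the minimum over all implementations. The argument $P=1$ is omitted.

\section{Hybrid and nested bilinear algorithms}\label{sec:hyb}
Let $\B$ have $r$ multiplications, and let $\C_1,\dots,\C_r$ be algorithms for one common bilinear map. The \emph{composition} $\B[\C_1,\dots,\C_r]$ applies $\B$ to blocks and computes the $i$-th block product with $\C_i$. Its multiplications are the pairs $(i,x)$, where $x$ is a multiplication of $\C_i$, and its vectors are $u^\B_j(i)\otimes u^{\C_i}_j(x)$. Composition preserves both standing assumptions. A \emph{hybrid} is an algorithm built by repeated composition. The non-uniform, non-stationary algorithms of~\cite{DS} are examples.

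When all the $\C_i$ equal $\C$, we write $\B\otimes\C$. Fix a finite family of \emph{base algorithms}. A \emph{nested algorithm} is a product
\[
\A=\B_1\otimes\dots\otimes\B_N
\]
of $N\ge2$ members of the family. The \emph{kind} of level $t$ is $\B_t$. The multiplications of $\A$ are words $x=(x_1,\dots,x_N)$, and $u_j(x)=u_j(x_1)\otimes\dots\otimes u_j(x_N)$. We denote their number by $R$ and the three dimensions of $\A$ by $D_1,D_2,D_3$. Constants in $O(\cdot)$ depend only on the family.

\section{The volume of a base algorithm and its properties}\label{sec:vol}
For $w:[r]\to[0,\infty)$ define
\[
\|w\|_j=\max\Big\{\sum_{i\in B}w(i): B\text{ is $j$-independent}\Big\}.
\]
A \emph{greedy basis} is obtained by scanning $[r]$ in order of nonincreasing weight and keeping each element that raises the rank. It meets each set $\{w>t\}$ in $\rk_j(\{w>t\})$ elements, and no independent set meets it in more. Hence
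\begin{equation}\label{eq:cake}
\|w\|_j=\int_0^\infty\rk_j(\{w>t\})\,dt .
\end{equation}
For $\theta\in[0,\infty)^3$ put $|\theta|=\theta_1+\theta_2+\theta_3$, and let $\Delta=\{\theta\ge0:1\le|\theta|\le2\}$.

\begin{definition}[Volume]\label{def:vol}
A weight $p:[r]\to[0,\infty)$ is \emph{$\theta$-admissible} for $\B$ if
\begin{equation}\label{eq:adm}
\sum_{i\in[r]}p(i)\prod_{j=1}^3w_j(i)^{\theta_j}\le\prod_{j=1}^3\|w_j\|_j^{\theta_j}
\qquad\text{for all }w_1,w_2,w_3:[r]\to(0,\infty).
\end{equation}
The \emph{volume} $\kappa_\B(\theta)$ is the largest total $\sum_ip(i)$ of a $\theta$-admissible weight.
\end{definition}

\begin{lemma}[Proof in Appendix~\ref{app:basic}]\label{lem:basic}
The maximum in Definition~\ref{def:vol} is attained, and $\kappa_\B$ is upper semicontinuous. Moreover:
\begin{enumerate}
\item[(a)] $\kappa_\B(\theta)\le r$, with equality if and only if the constant weight $1$ is $\theta$-admissible;
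\item[(b)] $\kappa_\B(\theta)\le\prod_jd_j^{\theta_j}$, with equality when $\theta$ is a standard basis vector;
\item[(c)] $\kappa_\B(1,1,0)=r$.
\end{enumerate}
\end{lemma}

Call a weight $p$ on the multiplications of an algorithm \emph{$\theta$-bounded} if
\[
p(S):=\sum_{x\in S}p(x)\le\prod_j\rk_j(S)^{\theta_j}\qquad\text{for every nonempty }S.
\]
The weight $1$ on the trivial algorithm $c=ab$ is $\theta$-bounded. Starting from it, the next lemma produces bounded weights for every hybrid.

\begin{lemma}[Proof in Appendix~\ref{app:comp}]\label{lem:comp}
If $p$ is $\theta$-admissible for $\B$ and each $p_i$ is $\theta$-bounded for $\C_i$, then $(i,x)\mapsto p(i)p_i(x)$ is $\theta$-bounded for $\B[\C_1,\dots,\C_r]$.
\end{lemma}

The same norms also give upper bounds on ranks.

\begin{lemma}[Proof in Appendix~\ref{app:kraft}]\label{lem:kraft}
Fix a side $j$ of $\B_1\otimes\dots\otimes\B_N$. For each level $t$, let $w_t$ be a positive weight with $\|w_t\|_j\le1$. If $\prod_tw_t(x_t)\ge2^{-\ell}$ for all $x\in S$, then $\rk_j(S)\le2^\ell$.
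\end{lemma}

\section{I/O lower bounds for hybrid algorithms}\label{sec:low}
\begin{theorem}\label{thm:low}
Let $\theta\in\Delta$, and suppose that a bilinear algorithm $\A$ has a $\theta$-bounded weight of total $K$. Then
\[
IO_\A(M,P)\ge\max\Big\{\frac{K\,M^{1-|\theta|}}{8P},\ \Big(\frac KP\Big)^{1/|\theta|}\Big\}.
\]
If $\theta_3=0$, the same bound holds for $IO^*_\A(M,P)$.
\end{theorem}
\begin{proof}
Consider a \emph{segment}, that is, an interval of the steps of one processor, and let $S$ be the set of multiplications performed in it. A value \emph{enters} the segment if it is in the cache at the start or is read. A value \emph{leaves} if it is written, or is kept in the cache for a later step of that processor. Following~\cite{SDH}, we bound the ranks of $S$ by the numbers of such values.

The result of a multiplication has no terms of degree one. So the degree-one part of every value in the segment lies in the span of the degree-one parts of the entering values. Hence $\rk_1(S)$ and $\rk_2(S)$ are at most the number of entering values.

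Suppose next that the implementation is non-repeating. Replace the result of each multiplication $m_i$ by a new indeterminate $z_i$. The output is now linear in $a,b,z$, and it becomes~\eqref{eq:alg} when $z_i=m_i$. By irredundancy it equals $\sum_iz_iu_3(i)$. Set $a=b=0$ and $z_i=0$ for $i\notin S$. Every value outside the segment, including every output, is then a linear combination of the leaving values. The output is $\sum_{i\in S}z_iu_3(i)$, so $\rk_3(S)$ is at most the number of leaving values. This step is not needed when $\theta_3=0$.

Let $Q$ be the cost. Every multiplication is performed, so for any division into segments the weights of their sets $S$ add up to at least $K$. Taking one segment per processor gives $K\le PQ^{|\theta|}$. This is the second bound, and it implies the first when $Q<M$. If $Q\ge M$, divide the steps of each processor into at most $2Q/M$ segments with at most $M$ I/O operations each. At most $2M$ values enter each segment and at most $2M$ leave it. Thus
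\[
K\le P\,\frac{2Q}M\,(2M)^{|\theta|}\le8PQM^{|\theta|-1}.\qedhere
\]
\end{proof}

\section{Tight bounds for nested algorithms}\label{sec:up}
For $\A=\B_1\otimes\dots\otimes\B_N$ define
\[
K(\theta)=\prod_{t=1}^N\kappa_{\B_t}(\theta),\qquad
\Lambda(M)=\max_{\theta\in\Delta}K(\theta)M^{1-|\theta|},\qquad
\Gamma(P)=\max_{\theta\in\Delta}\Big(\frac{K(\theta)}P\Big)^{1/|\theta|}.
\]
Let $\Lambda_0(M)$ and $\Lambda_1(M)$ be the maximum defining $\Lambda(M)$, restricted to $\theta_3=0$ and to $\theta_3\le1$ respectively. The symbol $\xi$ stands for a factor $2^{O(\sqrt N\log N)}$, possibly different at each occurrence.

\begin{theorem}\label{thm:main}
For every nested algorithm $\A$ and every $M\ge3$,
\begin{equation}\label{eq:seq}
\Lambda(M)/8\le IO_\A(M)\le\xi\,\Lambda(M).
\end{equation}
For $1\le P\le R$,
\begin{equation}\label{eq:par}
\max\Big\{\frac{\Lambda(M)}{8P},\Gamma(P)\Big\}\le IO_\A(M,P)\le\xi\max\Big\{\frac{\Lambda(M)}P,\Gamma(P)\Big\}.
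\end{equation}
The upper bounds are attained with at most $\xi R$ arithmetic operations.
\end{theorem}

We first record some consequences of Lemma~\ref{lem:basic}. For real $1\le M'\le M$,
\begin{equation}\label{eq:facts}
\max\{D_1,D_2,D_3,R/M\}\le\Lambda(M)\le R,\qquad \Lambda(M')\le\frac M{M'}\Lambda(M).
\end{equation}
If $|\theta|>2$, then $K(\theta)M^{1-|\theta|}\le R/M$. Therefore
\begin{equation}\label{eq:all}
K(\theta)\le\Lambda(M)M^{|\theta|-1}\qquad\text{whenever }|\theta|\ge1.
\end{equation}
Both statements also hold for $\Lambda_1$, with $\theta_3\le1$ in~\eqref{eq:all}.

Let $N_k$ be the number of levels of kind $k$, and consider only kinds with $N_k>0$. The \emph{type} of a word $x$ is the list $(\bar\mu_k)$ of the empirical distributions of its letters on the levels of each kind. There are $N^{O(1)}$ types.

\begin{definition}[Plan]
A \emph{plan} for a type $(\bar\mu_k)$ writes each $\bar\mu_k$ as a finite convex combination $\sum_q\lambda_{kq}\mu_{kq}$ of distributions. It also assigns to each term three positive weights $w_{kqj}$ with $\|w_{kqj}\|_j\le1$. Its \emph{rate} and its three \emph{lengths} are
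\[
I=\sum_kN_k\Big(H(\bar\mu_k)-\sum_q\lambda_{kq}H(\mu_{kq})\Big),\qquad
\ell_j=\sum_{k,q,i}N_k\lambda_{kq}\mu_{kq}(i)\log\frac1{w_{kqj}(i)} .
\]
\end{definition}

A plan will yield about $2^I$ blocks of multiplications, each of rank at most $2^{\ell_j}$ on side $j$. The next lemma finds a plan whose blocks fit in the cache and whose total rank matches the lower bound.

\begin{lemma}[Proof in Appendix~\ref{app:plan}]\label{lem:plan}
For every type and every real $M'\ge1$, there is a plan with $O(1)$ terms such that
\[
2^{\ell_j}\le2M'\quad\text{and}\quad2^{I+\ell_j}\le2\Lambda(M')\qquad(j=1,2,3).
\]
If the condition $2^{\ell_3}\le2M'$ is dropped, then $\Lambda$ may be replaced by $\Lambda_1$.
\end{lemma}

We also use a standard covering fact. If a finite group acts transitively on a set $X$ and $\emptyset\ne Y\subseteq X$, then $\lceil(1+\ln|X|)|X|/|Y|\rceil$ translates of $Y$ cover $X$. Indeed, that many independent random translates miss a given point with probability less than $1/|X|$.

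\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:comp}, $\A$ has a $\theta$-bounded weight of total $K(\theta)$. Theorem~\ref{thm:low} gives the lower bounds. Since $\Gamma(1)\le\max_jD_j\le\Lambda(M)$, it remains to prove the upper bound in~\eqref{eq:par}.

Put $L=\lceil\sqrt N\rceil$. If $M<9(L+1)$, run the ordinary recursion level by level through slow memory. This costs $O(NR/P)$, which suffices because $R\le M\Lambda(M)$. Otherwise set
\[
M'=\min\Big\{\frac M{9(L+1)},\ \Gamma(P)\Big\}.
\]
Then $M'\ge1$, since $\Gamma(P)\ge(R/P)^{1/2}$. We treat the types one at a time and add their contributions to the output. Let $X$ be the set of words of one type, and take a plan from Lemma~\ref{lem:plan}.

A covering of $X$ by sets of small rank is not enough, because the operands of those sets must also be computed cheaply. We therefore cover a short group of levels and take the $L$-th power of that covering.

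\medskip\noindent\textbf{Step 1: one chunk.}
Put $n_{kq}(i)=\lfloor N_k\lambda_{kq}\mu_{kq}(i)/L\rfloor$. A \emph{chunk} is a list of levels that contains, for each pair $(k,q)$, a group of $\sum_in_{kq}(i)$ levels of kind $k$. It has at most $\sqrt N$ levels. Let $T$ be the set of words on a chunk in which each letter $i$ occurs $\sum_qn_{kq}(i)$ times on the levels of kind $k$. Let $S_0\subseteq T$ consist of the words in which $i$ occurs $n_{kq}(i)$ times in each group $(k,q)$.

Give the levels of group $(k,q)$ the weight $w_{kqj}$. These weights are at most $1$ and the counts were rounded down, so every word of $S_0$ has weight at least $2^{-\ell_j/L}$. Lemma~\ref{lem:kraft} gives $\rk_j(S_0)\le2^{\ell_j/L}$.

The sizes of $X$, $T$ and $S_0$ are products of $O(1)$ multinomial coefficients. The function $y\log y$ changes by $O(\log N)$ when $y\in[0,N]$ changes by $O(1)$. With $E=\sum_kN_kH(\bar\mu_k)$, Stirling's formula therefore gives
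\begin{equation}\label{eq:sizes}
\log|X|=E,\qquad\log|T|=E/L,\qquad\log|S_0|=(E-I)/L,
\end{equation}
each up to an additive $O(\log N)$. Permutations of levels of equal kind preserve ranks and act transitively on $T$. Cover $T$ by translates of $S_0$ and remove overlaps. This gives a partition into nonempty sets
\begin{equation}\label{eq:part}
T=S_1\sqcup\dots\sqcup S_J,\qquad J\le2^{I/L}N^{O(1)},\qquad\rk_j(S_s)\le2^{\ell_j/L}.
\end{equation}

\medskip\noindent\textbf{Step 2: all levels.}
Choose $L$ disjoint chunks among the $N$ levels. The numbers $N_k\bar\mu_k(i)-L\sum_qn_{kq}(i)$ are nonnegative integers of size $O(L)$. Fix a word $z$ with these letter counts on the $O(L)$ remaining levels. Then $Y=T^L\times\{z\}$ is contained in $X$, and $|X|/|Y|\le\xi$ by~\eqref{eq:sizes}.

Hence $\xi$ translates of $Y$, under permutations of levels of equal kind, cover $X$. Each translate has the same form as $Y$, with its chunks in other positions. Assign each word to the first translate that contains it. It now suffices to compute $\sum_{x\in Y'}m_xu_3(x)$ for an arbitrary $Y'\subseteq Y$, performing only the multiplications in $Y'$, once each.

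The set $Y$ is partitioned into the \emph{blocks} $S_{s_1}\times\dots\times S_{s_L}\times\{z\}$. For every side $j$ and every $s$, choose a basis of the span of $u_j(S_s)$. Let $U_j$ be the matrix whose rows are the vectors of these $J$ bases. It has $e_j=\sum_s\rk_j(S_s)\le|T|$ rows, so both its dimensions are $2^{O(\sqrt N)}$. By~\eqref{eq:part} and Lemma~\ref{lem:plan},
\begin{equation}\label{eq:total}
e_j^L\le2^{I+\ell_j}N^{O(L)}\le\xi\,\Lambda(M').
\end{equation}
The rows of $U_j^{\otimes L}\otimes u_j(z)^{\mathsf T}$ consist of one product basis for each block. Each such basis has at most $2^{\ell_j}\le2M'$ elements.

\medskip\noindent\textbf{Step 3: encoding and decoding.}
For $j=1,2$, apply $U_j^{\otimes L}\otimes u_j(z)^{\mathsf T}$ to the corresponding input, one Kronecker factor at a time, starting with $u_j(z)^{\mathsf T}$. Keep the intermediate arrays in slow memory. After the first stage their lengths form a geometric progression that starts at no more than $D_j$ and ends at $e_j^L$. By~\eqref{eq:facts} and~\eqref{eq:total}, every length is at most $\xi\Lambda(M')$. Each entry is a combination of $2^{O(\sqrt N)}$ entries of the preceding array and can be computed with three words of cache. The total cost is at most $\xi\Lambda(M')$.

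Step 4 computes the contribution of each block in its product basis on side $3$. The transpose of $U_3^{\otimes L}\otimes u_3(z)^{\mathsf T}$ maps these coordinates to the required sum. We apply it in the same way, with the stages reversed, and the same bound holds.

\medskip\noindent\textbf{Step 4: one block.}
Read the two operand arrays of the block. Each has one index per chunk. For each $x_1\in S_{s_1}$ in turn, do the following.
\begin{enumerate}
\item Contract the first index of the two arrays with the coordinates of $u_1(x_1)$ and of $u_2(x_1)$.
\item Recurse on the remaining chunks.
\item Add to the result array the tensor product of the coordinates of $u_3(x_1)$ with the returned array.
\end{enumerate}
At depth $L$ the arrays are the two operands of a multiplication $m_x$. Perform it if $x\in Y'$, and return zero otherwise. At the end, write the result array of the block.

At each depth we hold three arrays of at most $2M'$ words. So $6(L+1)M'+3\le M$ words suffice, and the recursion makes no I/O operations. Each block costs at most $6M'$, and all blocks together cost $\sum_je_j^L$. Since $\rk_j(S_s)\le|S_s|\le2^{O(\sqrt N)}$, the arithmetic at each depth is at most $2^{O(\sqrt N)}$ times the number of words in the block.

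\medskip\noindent\textbf{Step 5: total cost.}
Over all types and translates, the program has at most $\xi$ stages. Each stage consists of independent tasks, of individual cost at most $\xi M'$ and total cost at most $\xi\Lambda(M')$. Assigning each task to a least loaded processor gives cost at most $\xi(\Lambda(M')/P+M')$.

If $M'=\Gamma(P)$, then $\Lambda(M')\le P\,\Gamma(P)$ by the definition of $\Gamma$. Otherwise $\Lambda(M')\le9(L+1)\Lambda(M)$ by~\eqref{eq:facts}. In both cases $M'\le\Gamma(P)$, and~\eqref{eq:par} follows. The bound on arithmetic follows from Steps 3 and 4 and from $\Lambda(M')\le R$.
\end{proof}

\paragraph{Repeated multiplications:}
If multiplications may be repeated, the results of a block need not fit in the cache.

\begin{theorem}\label{thm:rec}
For every nested algorithm $\A$ and every $M\ge3$,
\[
\Lambda_0(M)/8\le IO^*_\A(M)\le\xi\,\Lambda_1(M).
\]
\end{theorem}
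\begin{proof}
The lower bound follows from Lemma~\ref{lem:comp} and Theorem~\ref{thm:low}. For the upper bound, repeat the preceding proof with $P=1$, with $M'=M/(9(L+1))$, and with the second part of Lemma~\ref{lem:plan}. In Step 4, keep the two operand arrays in the cache and run the recursion once for each entry of the result array, computing only that entry. Write each entry as soon as it is known. No bound on $\ell_3$ is needed for the space, and the blocks together still cost $\sum_je_j^L$.
\end{proof}

Thus, if the maximum defining $\Lambda$ is attained at some $\theta$ with $\theta_3=0$, recomputation of any kind saves at most a factor $\xi$. If $\Lambda/\Lambda_1$ grows exponentially in $N$, it saves a factor exponential in $N$.

\section{Consequences for matrix multiplication}\label{sec:mm}
\paragraph{Strassen-like algorithms:}
Let $\B$ multiply $s\times s$ matrices, $s\ge2$, with $r$ multiplications. Put $\omega_0=\log_sr$, $n=s^N$ and $\A=\B^{\otimes N}$. For $M\le n^2$, the usual depth-first recursion costs $O(Q_0)$, where $Q_0=(n/\sqrt M)^{\omega_0}M$.

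\begin{theorem}\label{thm:dich}
If the constant weight $1$ is $\theta$-admissible for $\B$ for some $\theta$ with $|\theta|=\omega_0/2$, then $IO_\A(M)\ge Q_0/8$ for all $N$ and $M$. Otherwise there is an $\varepsilon>0$, depending only on $\B$, such that
\[
IO_\A(M)\le\frac{n^{o(1)}\,Q_0}{\min\{M,n^2/M\}^{\varepsilon}}\qquad\text{for all }3\le M\le n^2.
\]
\end{theorem}
\begin{proof}
Put $\gamma=\omega_0/2$. The standing assumptions give $s^2\le r\le s^4$, so $\gamma\in[1,2]$. We have
\[
\Lambda(M)/Q_0=\max_{\theta\in\Delta}\ (\kappa_\B(\theta)/r)^NM^{\gamma-|\theta|},
\]
and the first claim follows from Theorem~\ref{thm:main}.

In the other case, $\kappa_\B<r$ on the compact set $|\theta|=\gamma$. By upper semicontinuity there is an $\varepsilon>0$ such that $\kappa_\B(\theta)\le rs^{-4\varepsilon}$ whenever $|\theta|$ is within $\varepsilon$ of $\gamma$. For such $\theta$ the displayed expression is at most $n^{-4\varepsilon}M^\varepsilon\le M^{-\varepsilon}$. For $|\theta|\ge\gamma+\varepsilon$ it is at most $M^{-\varepsilon}$, by Lemma~\ref{lem:basic}(a). For $|\theta|\le\gamma-\varepsilon$ it is at most $(M/n^2)^\varepsilon$, by Lemma~\ref{lem:basic}(b). Now apply Theorem~\ref{thm:main}.
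\end{proof}

The second case occurs whenever $\omega_0<3$ and each side has two proportional vectors. To see this, suppose that the weight $1$ is $\theta$-admissible, and hence $\theta$-bounded. A proportional pair on side $j$ gives $2\le2^{|\theta|-\theta_j}$. Adding the three resulting inequalities gives $|\theta|\ge3/2>\omega_0/2$.

For example, multiply $3\times3$ matrices by using Strassen's scheme for the product of the leading $2\times2$ blocks and computing the other $19$ elementary products directly. Here $r=26$, and the three pairs are
\[
\{a_{33}b_{31},a_{33}b_{32}\},\qquad\{a_{13}b_{33},a_{23}b_{33}\},\qquad\{a_{31}b_{13},a_{32}b_{23}\}.
\]

\paragraph{Hybrids of the Strassen and standard algorithms:}
The next lemma shows in particular that the standard algorithm falls under the first case of Theorem~\ref{thm:dich}.

\begin{lemma}[Proof in Appendix~\ref{app:half}]\label{lem:half}
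The constant weight $1$ is $(\frac12,\frac12,\frac12)$-admissible for the standard algorithm of any size and for Strassen's scheme.
\end{lemma}

\begin{corollary}\label{cor:hyb}
Let $\A$ be any hybrid of Strassen's scheme and standard algorithms, possibly non-uniform, with $R$ multiplications. Then $IO_\A(M,P)\ge R/(8P\sqrt M)$. In particular, if Strassen's recursion is cut off at size $n_0\ge\sqrt M$, then
\[
IO_\A(M)=\Theta\big((n/n_0)^{\log7}\,n_0^3/\sqrt M\big).
\]
\end{corollary}
\begin{proof}
The lower bound follows from Lemmas~\ref{lem:comp} and~\ref{lem:half} and Theorem~\ref{thm:low}. For the upper bound, run the Strassen levels through slow memory and use the blocked standard algorithm below the cutoff.
\end{proof}

\paragraph{A polynomial saving from recomputation:}
For the CDAGs of~\cite{BD,NS,DS}, recomputation saves at most a constant factor. This does not extend to all subcubic CDAGs.

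\begin{theorem}[Proof in Appendix~\ref{app:sep}]\label{thm:sep}
Let $\F$ be infinite, $n=4^h$ and $M=3^{h+1}$. There is an irredundant bilinear algorithm $\D_h$ for $n\times n$ matrix multiplication, with a CDAG of $O(n^{2.99})$ vertices, such that:
\begin{enumerate}
\item[(a)] with recomputation, the CDAG can be evaluated with $O(n^{2.5})$ I/O operations;
\item[(b)] $IO_{\D_h}(M)=\Omega(n^{2.52})$. In particular, this bound holds for every evaluation of the CDAG without recomputation.
\end{enumerate}
\end{theorem}

The algorithm $\D_h$ is constructed for this purpose, and the schedule in (a) pays for its saving with additional arithmetic.

\section{Conclusion}
When each multiplication is performed once, the communication of a nested bilinear algorithm is determined, up to a subpolynomial factor, by the matroids of its base cases. Theorem~\ref{thm:main} gives the formula and an implementation that attains it.

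Three questions are not settled here. With repeated multiplications, the bounds of Theorem~\ref{thm:rec} need not meet. For general non-uniform hybrids we have only the lower bound. Finally, our bounds concern prescribed multiplications, and do not determine the I/O complexity of a bilinear map over all algorithms for it.

\appendix
\section{Proofs of technical lemmas}
\subsection{Proof of Lemma~\ref{lem:basic}}\label{app:basic}
Let all three $w_j$ tend to the indicator of $i$ in~\eqref{eq:adm}. This gives $p(i)\le1$, and (a) follows. The set of pairs $(p,\theta)$ that satisfy~\eqref{eq:adm} is closed, and $p$ ranges over a subset of $[0,1]^r$. Hence the maximum is attained and is upper semicontinuous in $\theta$.

Taking every $w_j$ equal to $1$ gives the inequality in (b). If $\theta$ is the $j$-th standard basis vector, the indicator of a $j$-independent set of size $d_j$ is admissible, so equality holds.

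For (c), irredundancy gives $|S\cap S'|\le\rk_1(S)\rk_2(S')$ for all $S,S'$. By~\eqref{eq:cake},
\[
\sum_iw_1(i)w_2(i)=\int_0^\infty\!\!\int_0^\infty|\{w_1>t\}\cap\{w_2>t'\}|\,dt\,dt'\le\|w_1\|_1\|w_2\|_2 .
\]
So the constant weight $1$ is $(1,1,0)$-admissible.\qed

\subsection{Proof of Lemma~\ref{lem:comp}}\label{app:comp}
Let $S$ be a nonempty set of multiplications of the composition. Put $S_i=\{x:(i,x)\in S\}$ and $w_j(i)=\rk_j(S_i)$. If $B$ is $j$-independent in $\B$, then the subspaces $u^\B_j(i)\otimes\operatorname{span}u^{\C_i}_j(S_i)$, for $i\in B$, form a direct sum. Hence $\|w_j\|_j\le\rk_j(S)$, and
\[
\sum_ip(i)p_i(S_i)\le\sum_{i:S_i\ne\emptyset}p(i)\prod_jw_j(i)^{\theta_j}\le\prod_j\|w_j\|_j^{\theta_j}\le\prod_j\rk_j(S)^{\theta_j}.
\]
For the middle inequality, apply~\eqref{eq:adm} to the weights $w_j+\varepsilon$ and let $\varepsilon\to0$.\qed

\subsection{Proof of Lemma~\ref{lem:kraft}}\label{app:kraft}
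Let $B_t$ be a greedy basis for $w_t$. Each vector $u_j(i)$ of level $t$ is a combination of vectors $u_j(i')$ with $i'\in B_t$ and $w_t(i')\ge w_t(i)$. So each $u_j(x)$ with $x\in S$ is a combination of vectors $u_j(y)$ with $y\in\prod_tB_t$ and $\prod_tw_t(y_t)\ge2^{-\ell}$. The weights of all the words in $\prod_tB_t$ sum to $\prod_t\|w_t\|_j\le1$. Hence there are at most $2^\ell$ such words $y$.\qed

\subsection{Proof of Lemma~\ref{lem:plan}}\label{app:plan}
We first show that, for every $\theta\ge0$,
\begin{equation}\label{eq:dual}
\inf_{\text{plans}}\Big(I+\sum_j\theta_j\ell_j\Big)\le\log K(\theta).
\end{equation}
Both sides are sums over kinds. So consider one kind, with distribution $\bar\mu$ and volume $\kappa=\kappa(\theta)$, and let $\varepsilon>0$.

By homogeneity, $p\ge0$ is admissible exactly when $\sum_ip(i)g(i)\le1$ for all functions $g=\prod_jw_j^{\theta_j}$ with $w_j>0$ and $\|w_j\|_j=1$. Each of these constraints defines a compact set of weights $p$. By compactness, finitely many of them, say those given by $g_q=\prod_jw_{qj}^{\theta_j}$, already force $\sum_ip(i)\le\kappa+\varepsilon$. Linear programming duality gives coefficients $y_q\ge0$ with
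\[
Z_i:=\sum_qy_qg_q(i)\ge1\quad\text{for all }i,\qquad y:=\sum_qy_q\le\kappa+\varepsilon .
\]
Discard the indices $q$ with $y_q=0$. Draw $i$ from $\bar\mu$, and then draw $q$ with probability $\pi(q|i)=y_qg_q(i)/Z_i$. Let $\lambda_q$ be the probability of $q$, and let $\mu_q$ be the law of $i$ given $q$. Then $\bar\mu=\sum_q\lambda_q\mu_q$. Since the relative entropy of $(\lambda_q)$ with respect to $(y_q/y)$ is nonnegative,
\[
H(\bar\mu)-\sum_q\lambda_qH(\mu_q)=\mathbb E\log\frac{\pi(q|i)}{\lambda_q}
\le\mathbb E\log\frac{\pi(q|i)}{y_q/y}
\le\log y-\sum_j\theta_j\,\mathbb E\log\frac1{w_{qj}(i)} .
\]
Multiply by $N_k$, sum over the kinds, and let $\varepsilon\to0$. This proves~\eqref{eq:dual}.

Two plans can be mixed by concatenating their terms and rescaling the coefficients. So the vectors
\[
\big(I+\ell_j-\log\Lambda(M'),\ \ \ell_j-\log M'\big)_{j=1,2,3}
\]
form a convex subset of $\mathbb R^6$. Suppose that it contains no vector with all coordinates less than $1$. By the separation theorem there are $\alpha,\eta\in[0,\infty)^3$, not both zero, such that every plan satisfies
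\[
\sum_j\alpha_j\big(I+\ell_j-\log\Lambda(M')\big)+\sum_j\eta_j\big(\ell_j-\log M'\big)\ge|\alpha|+|\eta| .
\]
If $\alpha\ne0$, scale so that $|\alpha|=1$, and put $\theta=\alpha+\eta$. By~\eqref{eq:all}, every plan satisfies
\[
I+\sum_j\theta_j\ell_j\ge\log\Lambda(M')+(|\theta|-1)\log M'+1\ge\log K(\theta)+1,
\]
contrary to~\eqref{eq:dual}. If $\alpha=0$, every plan has $\sum_j\eta_j\ell_j\ge|\eta|$ and $I\ge0$. Then~\eqref{eq:dual} gives $\log K(t\eta)\ge t|\eta|$ for all $t>0$, contrary to $K\le R$. Hence a plan with the required bounds exists.

For each kind, apply Carath\'eodory's theorem to the vectors consisting of $\mu_{kq}$, its entropy, and the three numbers $\sum_i\mu_{kq}(i)\log w_{kqj}(i)$. This leaves $O(1)$ terms without changing the type, the rate or the lengths.

For the last statement, omit the coordinate $\ell_3-\log M'$. Then $\eta_3=0$, so $\theta_3=\alpha_3\le1$ in the case $\alpha\ne0$, and~\eqref{eq:all} applies with $\Lambda_1$.\qed

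\section{Strassen's scheme}
Strassen's scheme $\St$ has the following vectors.
\[
\begin{array}{c|ccc}
i&u_1(i)&u_2(i)&u_3(i)\\\hline
1&a_{11}+a_{22}&b_{11}+b_{22}&c_{11}+c_{22}\\
2&a_{21}+a_{22}&b_{11}&c_{21}-c_{22}\\
3&a_{11}&b_{12}-b_{22}&c_{12}+c_{22}\\
4&a_{22}&b_{21}-b_{11}&c_{11}+c_{21}\\
5&a_{11}+a_{12}&b_{22}&c_{12}-c_{11}\\
6&a_{21}-a_{11}&b_{11}+b_{12}&c_{22}\\
7&a_{12}-a_{22}&b_{21}+b_{22}&c_{11}
\end{array}
\]
On each side, no two vectors are proportional and the total rank is $4$. Each side has exactly three \emph{lines}, that is, triples of rank $2$:
\[
j=1:\ 134,\,126,\,157;\qquad j=2:\ 125,\,136,\,147;\qquad j=3:\ 167,\,124,\,135.
\]
It follows that sets of rank $1,2,3,4$ have at most $1,3,5,7$ elements, respectively. No triple is a line on two sides.

\subsection{Proof of Lemma~\ref{lem:half}}\label{app:half}
For the standard algorithm, index the product $a_{ik}b_{kl}$ by $(i,k,l)$. Let $x_{ik}$, $y_{kl}$ and $z_{il}$ be the maxima of $w_1$, $w_2$ and $w_3$ over the missing index. The three norms are $\sum x_{ik}$, $\sum y_{kl}$ and $\sum z_{il}$. Two applications of the Cauchy--Schwarz inequality give
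\[
\sum_{i,k,l}\sqrt{x_{ik}y_{kl}z_{il}}\le\Big(\sum x_{ik}\sum y_{kl}\sum z_{il}\Big)^{1/2},
\]
which implies~\eqref{eq:adm}.

For $\St$, normalize so that $\|w_j\|_j=1$, and put $\Phi(w)=\sum_iw(i)^{3/2}$. By the AM--GM inequality and convexity,
\[
\sum_i\sqrt{w_1(i)w_2(i)w_3(i)}\le\Phi\Big(\frac{w_1+w_2+w_3}3\Big)\le\max_{j\ne j'}\Phi\Big(\frac{w_j+w_{j'}}2\Big).
\]
By~\eqref{eq:cake}, $w_j$ is a convex combination of vectors $\one_F/\rk_j(F)$. So it suffices to show that $\Phi((f+g)/2)\le1$ for $f=\one_F/\rk_j(F)$ and $g=\one_G/\rk_{j'}(G)$, with $j\ne j'$.

We have $\Phi(f)=|F|/\rk_j(F)^{3/2}\le1$ unless $F$ is a line on side $j$, and likewise for $g$. By convexity and symmetry we may therefore assume that $F$ is a line. For a given rank of $G$, the value is largest when $G$ and $F\cap G$ are as large as possible. If $G$ has rank $2$, then $|F\cap G|\le2$. For ranks $1,2,3,4$ we obtain, respectively,
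\begin{align*}
(3/4)^{3/2}+2(1/4)^{3/2}&<0.90,&2(1/2)^{3/2}+2(1/4)^{3/2}&<0.96,\\
3(5/12)^{3/2}+2(1/6)^{3/2}&<0.95,&3(3/8)^{3/2}+4(1/8)^{3/2}&<0.87.
\end{align*}
All four values are less than $1$.\qed

\subsection{Proof of Theorem~\ref{thm:sep}}\label{app:sep}
\textbf{A base algorithm with nine multiplications.}
Let $F=\{1,3,4,6\}$. On sides $1$ and $2$ of $\St$, this set spans three-dimensional spaces $V_1$ and $V_2$. The only relations are $u_1(3)=u_1(1)-u_1(4)$ and $u_2(3)=u_2(6)-u_2(1)$. On side $3$, the set $F$ is a basis.

Choose bases $x_1,x_2,x_3$ of $V_1$ and $y_1,y_2,y_3$ of $V_2$. For $i\in F$ write $u_1(i)=\sum_sf_i(s)x_s$ and $u_2(i)=\sum_tg_i(t)y_t$. Then
\[
\sum_{i\in F}m_iu_3(i)=\sum_{s,t}x_sy_t\,v_{st},\qquad v_{st}=\sum_{i\in F}f_i(s)g_i(t)\,u_3(i).
\]
This defines an algorithm $\G$ with nine multiplications and dimensions $(3,3,4)$. We claim that, for generic bases, any three of the $v_{st}$ are independent and any six have rank $4$.

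The free parameters are $f_i,g_i\in\F^3$ for $i=1,4,6$. Each requirement is a Zariski-open condition on them, as is the requirement that they come from bases. Since $\F$ is infinite, it suffices to satisfy each requirement separately. For three cells $(s,t)$, let the three pairs $(f_i,g_i)$ be the indicators of their rows and columns. For a $2\times2$ subgrid, take
\[
f_1=f_6=g_1=g_4=(1,0),\qquad f_4=g_6=(0,1)
\]
on its rows and columns. Then $f_3=(1,-1)$ and $g_3=(-1,1)$, and the four matrices $f_i\otimes g_i$ are independent.

Six cells, viewed as edges between rows and columns, contain a cycle. So they either contain a $2\times2$ subgrid or, after renumbering, are the cells with $s\ne t$. In the latter case, give equal parameters to rows $2$ and $3$, and to columns $1$ and $3$. The cells $(1,2),(1,3),(3,2),(2,1)$ then behave as a $2\times2$ subgrid. This proves the claim.

Put $\gamma=\log3$. In both $\G$ and $\St$, every set $S$ now satisfies $|S|\le\rk_3(S)^\gamma$. By Minkowski's inequality and~\eqref{eq:cake},
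\[
\Big(\sum_iw(i)^\gamma\Big)^{1/\gamma}\le\int_0^\infty|\{w>t\}|^{1/\gamma}\,dt\le\|w\|_3 .
\]
So the constant weight $1$ is $(0,0,\gamma)$-admissible for both algorithms.

\medskip\noindent\textbf{The algorithm.}
In $\St^{\otimes2h}$, replace the multiplications indexed by $[7]^h\times F^h$ with the $63^h$ multiplications of $\St^{\otimes h}\otimes\G^{\otimes h}$, which make the same contribution to the output. Call the result $\D_h$.

The forms $m_2,m_5,m_7$ are independent modulo $V_1\otimes V_2$. Indeed, no form in $V_1$ involves $a_{12}$, whose coefficients in $m_5$ and $m_7$ are independent. Moreover, $m_2$ does not involve $a_{12}$, and its second operand $b_{11}$ is not in $V_2$. Every retained word has a letter from $\{2,5,7\}$ among its last $h$ positions. So the retained multiplications are independent modulo the span of the new ones, and $\D_h$ is irredundant.

The CDAG adds the outputs of two parts. The first part computes the coordinates $x_s,y_t$ on the last $h$ levels, using $O(h16^h)$ operations, and then follows the usual recursion for $\St^{\otimes h}\otimes\G^{\otimes h}$. The second is the usual recursive CDAG of $\St^{\otimes2h}$, with the removed multiplications replaced by zero. There are $O(63^h)=O(n^{2.99})$ vertices.

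\medskip\noindent\textbf{Proof of (a).}
In the first part, compute the new coordinates and the $h$ Strassen levels through slow memory, at cost $O(28^h)$. Each of the $7^h$ copies of $\G^{\otimes h}$ has $2\cdot3^h$ inputs, $4^h$ outputs and depth $O(h)$. Keep its inputs in the cache and evaluate each output from scratch, depth first. This uses $O(h)$ further words, which are available for large $h$. All copies together cost $O(28^h)$.

The usual recursive schedule evaluates the second part at cost $O(49^hM^{1-\log_47})$. Since $49/3^{\log_47-1}<32$, the total is $O(32^h)=O(n^{2.5})$.

\medskip\noindent\textbf{Proof of (b).}
By Lemma~\ref{lem:comp}, the indicator of the $63^h$ new multiplications is a $(0,0,\gamma)$-bounded weight for $\D_h$. Theorem~\ref{thm:low} gives $IO_{\D_h}(M)\ge63^hM^{1-\gamma}/8$. Since $63/3^{\gamma-1}>33$, this is $\Omega(33^h)=\Omega(n^{2.52})$.\qed

\end{document}
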